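\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Br}{\mathrm{Br}}
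\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\colim}{colim}

\title{Flattening and parabolic induction functors for affine Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a monoidal triangulated functor from the homotopy category of the extended affine Hecke category of $\GL_n$ to that of the finite Hecke category, categorifying the flattening map. This proves a conjecture of Elias. We also categorify Bernstein's embedding of the affine Hecke algebra of a Levi subgroup, in all types. On every finite parabolic subgroup, both maps are conjugate by a braid to a standard inclusion. We show that such local information determines a functor on complexes, with all its higher coherences.
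\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Soergel categorified Hecke algebras by bimodules over polynomial rings \cite{Soe90,Soe07}, and Rouquier lifted braid groups to complexes of these bimodules \cite{Rou}. Elias and Williamson \cite{EW} then gave a presentation by generators and relations, which makes sense over very general rings. The resulting monoidal category $\cH$ is the \emph{Hecke category}. Many of its applications, from link homology to geometric representation theory, take place in the bounded homotopy category $K^b(\cH)$.

Extended affine Hecke algebras come with two basic homomorphisms that do not respect the Coxeter generators. The first is Bernstein's embedding of the algebra of a Levi subgroup $L$ into the algebra of $G$, see \cite{Lus,BK}. It is the map along which representations are parabolically induced. The second exists for $G=\GL_n$. It is the \emph{flattening} or \emph{evaluation} map onto the finite Hecke algebra, which takes Bernstein's commuting elements to the Jucys--Murphy elements.

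Elias \cite{El} conjectured that flattening lifts to a monoidal functor between the homotopy categories. His motivation was that Gaitsgory's central complexes should flatten to the complexes which Gorsky, Negu\c{t} and Rasmussen \cite{GNR} attach to tautological bundles on flag Hilbert schemes. Tolmachov \cite{Tol1,Tol2} studied the same problem in a geometric setting and constructed a partial functor. Mackaay, Miemietz and Vaz \cite{MMV1} defined a functor on the additive affine Hecke category, with values in the finite homotopy category. In \cite{MMV2} they did the same for Bernstein's embedding when $L$ is a maximal Levi subgroup of $\GL_n$. To our knowledge, the extension of these functors to complexes has remained open.

The extension matters because the objects one wants to flatten, such as central complexes and Wakimoto objects, are complexes. It is also not formal. A functor with values in a homotopy category takes a complex to a sequence of maps whose square is only null-homotopic. The usual remedy requires all negative extensions between objects of the image to vanish, and for flattening they do not, see Appendix~\ref{app}.

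In this paper we construct the flattening functor on the whole homotopy category, for all $n\geq2$ and over any Noetherian integral domain (Theorem~\ref{thm:flat}). We also categorify Bernstein's embedding for every Levi subgroup of every root datum, under the usual surjectivity assumption on roots and coroots (Theorem~\ref{thm:ind}). Both are exact monoidal functors of stable $\infty$-categories. They come from a general result, Theorem~\ref{thm:ext}: a monoidal functor on a Hecke category extends uniquely to complexes as soon as negative extensions vanish \emph{on each finite parabolic subcategory separately}. In particular, the functors of \cite{MMV1,MMV2} extend (Corollary~\ref{cor:mmv}).

There are two ideas behind the proof. The first is taken from the work of Mackaay, Macpherson and Vaz \cite{MMacV} on Kac--Moody 2-categories of type $A_2$. They observe that, on each pair of colours, the evaluation map is given by the braid group action. The relations in those colours then follow from the categorified braid group action, and only the three-colour relations need a direct calculation. We apply this to Hecke categories. Here every defining relation lies in a finite parabolic subcategory, so no relation is left over.

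The second idea is that the same local check takes care of all higher homotopies, because $K^b(\cH)$ is the homotopy colimit of its finite parabolic subcategories. For sheaves on loop groups this is a theorem of Tao and Travkin \cite{TT}, and both the statement and the strategy of adding one Schubert cell at a time are theirs. We need it for the diagrammatic category with arbitrary coefficients, and give a direct proof in that setting.

We do not compare our functors with the geometric constructions of \cite{Tol2}, or with those suggested by Bezrukavnikov's equivalence \cite{Bez}. Nor do we prove the conjecture of \cite{GNR}, for which flattening is only one of the expected ingredients.

Section~\ref{sec:decat} recalls the two homomorphisms and shows that they are locally given by conjugation. Section~\ref{sec:hecke} collects what we need about Hecke categories. In Section~\ref{sec:main} we state the results and reduce them to Theorems~\ref{thm:ext} and~\ref{thm:local}. Section~\ref{sec:braid} uses the categorified braid group action to deduce the second of these from the first, which is proved in Section~\ref{sec:proof}. The appendix shows that flattening does create negative extensions.

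\section{The decategorified setting}\label{sec:decat}

\subsection{Braid groups and Hecke algebras}
We fix a Noetherian integral domain $\Bbbk$. A \emph{datum} $(W,S,V,\Omega)$ consists of the following.
\begin{itemize}
\item The Weyl group $(W,S)$ of a generalized Cartan matrix $(a_{st})$, with $S$ finite.
\item A free $\Bbbk$-module $V$ of finite rank, with elements $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$ such that $\langle\alpha_s^\vee,\alpha_t\rangle=a_{st}$. We assume that $\alpha_s\colon V^*\to\Bbbk$ and $\alpha_s^\vee\colon V\to\Bbbk$ are surjective.
\item A group $\Omega$ acting on $S$ and on $V$, which preserves the Cartan matrix and permutes the $\alpha_s$ and the $\alpha_s^\vee$ accordingly.
\end{itemize}
The group $\hW=W\rtimes\Omega$ acts on $V$, with $s(v)=v-\langle\alpha_s^\vee,v\rangle\alpha_s$. The elements of $\Omega$ have length zero. A subset $J\subseteq S$ is \emph{finitary} if $W_J$ is finite, and $m_{st}$ denotes the order of $st$.

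The braid group $\Br$ is generated by elements $T_x$, for $x\in\hW$, with $T_xT_y=T_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$. We write $b\mapsto\bar b$ for the projection $\Br\to\hW$. The Hecke algebra is the quotient of $\bZ[v^{\pm1}][\Br]$ by the relations $(T_s-v^{-1})(T_s+v)=0$.

\begin{defn}\label{def:chart}
Let $(W',S',V',\Omega')$ and $(W,S,V,\Omega)$ be data. Consider a homomorphism $\phi\colon\Br'\to\Br$ and a linear map $\pi\colon V'\to V$ with $\pi\circ\bar g=\overline{\phi(g)}\circ\pi$ for all $g\in\Br'$. A \emph{chart} for $J\subseteq S'$ is a pair $(b,u)$, where $b\in\Br$ and $u\colon J\to S$ is an injection preserving the orders $m_{st}$, such that
\[
\phi(T_t)=b\,T_{u(t)}\,b^{-1},\qquad \pi(\alpha_t)=\bar b\,(\alpha_{u(t)})\qquad(t\in J).
\]
We call $(\phi,\pi)$ \emph{locally standard} if every finitary $J\subseteq S'$ has a chart.
\end{defn}

A locally standard $\phi$ respects the quadratic relations, so it induces a homomorphism of Hecke algebras. Comparing the actions of $t$ and $u(t)$ shows that a chart also satisfies
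\begin{equation}\label{eq:coroot}
\langle\alpha_{u(t)}^\vee,\bar b^{-1}\pi(v)\rangle=\langle\alpha_t^\vee,v\rangle\qquad(t\in J,\ v\in V').
\end{equation}

\subsection{Affine data}
Let $G=(X,\Sigma,Y,\Sigma^\vee)$ be a reduced root datum, with positive roots $\Sigma^+$ and Weyl group $W_{\rm fin}$. We view $X\oplus\bZ\delta$ as a group of affine functions on $Y\otimes\mathbb R$, with $\delta=1$. The affine roots are the functions $\alpha+m\delta$, with coroot $\alpha^\vee$. Let $A$ be the alcove on which $0<\alpha<1$ for all $\alpha\in\Sigma^+$, and call an affine root positive if it is positive on $A$.

Put $\hW_G=W_{\rm fin}\ltimes Y$. Let $S_G$ be the set of reflections in the walls of $A$, let $W_G$ be the group they generate, and let $\Omega_G$ be the stabilizer of $A$. For $V$ we take either $\Bbbk\otimes(X\oplus\bZ\delta)$ or its quotient by $\delta$. We assume the surjectivity condition above, which holds for $\GL_n$ and whenever $2\in\Bbbk^\times$. This defines the \emph{affine datum} of $G$.

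The length of $x$ is the number of root hyperplanes separating $A$ from $xA$, and $\ell(xs)>\ell(x)$ if and only if $x\alpha_s$ is positive. Write $t_\lambda$ for the translation by $\lambda\in Y$. The \emph{Bernstein elements} are given by the homomorphism $Y\to\Br_G$, $\lambda\mapsto\theta_\lambda$, with $\theta_\lambda=T_{t_\lambda}$ for dominant $\lambda$.

\subsection{Connection with conjugation in the braid group}

\subsubsection{Flattening}
Let $G=\GL_n$ with $n\geq2$, and let $x_1,\dots,x_n$ be the usual basis of $X$. Then $S_G=\bZ/n\bZ$, with $\alpha_i=x_i-x_{i+1}$ for $0<i<n$ and $\alpha_0=x_n-x_1+\delta$. The group $\Omega_G\cong\bZ$ is generated by $\rho$, where $\rho(x_i)=x_{i+1}$ for $i<n$ and $\rho(x_n)=x_1-\delta$. We have $T_\rho T_iT_\rho^{-1}=T_{i+1}$.

The \emph{finite datum} has $W=\mathfrak S_n$, $V=\bigoplus_i\Bbbk x_i$ and trivial $\Omega$. Denote its braid generators by $\sigma_1,\dots,\sigma_{n-1}$ and put $c=\sigma_1\cdots\sigma_{n-1}$.

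\begin{lem}\label{lem:flat}
There is a homomorphism $\flat$ from $\Br_{\GL_n}$ to the finite braid group with $\flat(T_i)=\sigma_i$ for $0<i<n$ and $\flat(T_\rho)=c$. Together with $\pi(x_i)=x_i$ and $\pi(\delta)=0$, it is locally standard.
\end{lem}

\begin{proof}
We have $c\sigma_ic^{-1}=\sigma_{i+1}$ for $0<i<n-1$, and $c^n$ is central. So $\tau_i=c^{i-1}\sigma_1c^{1-i}$ depends only on $i$ modulo $n$, and equals $\sigma_i$ for $0<i<n$. Also $\pi\rho=\bar c\,\pi$. A finitary $J$ omits some $j$, and for $0<r<n$ we have
\[
\tau_{j+r}=c^j\sigma_rc^{-j},\qquad\pi(\alpha_{j+r})=\bar c^{\,j}(\alpha_r).
\]
Hence the $\tau_i$ satisfy the affine braid relations, and $b=c^j$, $u(j+r)=r$ is a chart.
\end{proof}

For the standard basis $e_i$ of $Y$ we have $\theta_{e_1}=T_\rho T_{n-1}\cdots T_1$ and $\theta_{e_{i+1}}=T_i^{-1}\theta_{e_i}T_i^{-1}$. So $\flat(\theta_{e_i})$ is the Jucys--Murphy braid $\sigma_i\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_i$, and $\flat(\theta_{e_n})=1$.

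\subsubsection{Bernstein's embedding}
Let $L$ be a standard Levi subdatum of $G$, with roots $\Sigma_L$. Its affine datum has the same $V$, its alcove $A_L$ contains $A$, and $\hW_L\subseteq\hW_G$. We write $\ell_L$ and $T^L_x$ for its length function and braid generators.

Put $\Psi=\{\alpha+m\delta\mid\alpha\in\Sigma^+\setminus\Sigma_L,\ m\in\bZ\}$. For $w,w'\in\hW_G$, write $w\preceq w'$ if every element of $\Psi$ which is positive on $wA$ is positive on $w'A$. The group $\hW_L$ permutes $\Psi$, so left multiplication by it preserves this preorder. Let $M$ be the set of $w\in\hW_G$ with $wA\subseteq A_L$. The formula below is a version of the description of Bernstein's embedding by positive elements in \cite{BK}.

\begin{prop}\label{prop:bern}
There is a homomorphism $\phi\colon\Br_L\to\Br_G$ such that
\begin{equation}\label{eq:bern}
\phi(T^L_x)=T_{xw}T_w^{-1}\qquad\text{whenever }x\in\hW_L,\ w\in M,\ 1\preceq w,\ 1\preceq xw.
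\end{equation}
It fixes the Bernstein elements, and the generators $T_s$ for finite simple reflections $s$ of $L$. The pair $(\phi,\mathrm{id}_V)$ is locally standard.
\end{prop}

\begin{proof}
Choose $z\in Y$ on which $\Sigma_L$ vanishes and $\Sigma^+\setminus\Sigma_L$ is positive. The translations $t_{Nz}$ lie in $M$, and any element of $\hW_G$ is $\preceq t_{Nz}$ for $N\gg0$. So for each $x$ there is a $w$ as in \eqref{eq:bern}, and any two have a common upper bound in $M$.

Let $w$ be as in \eqref{eq:bern} and let $w\preceq w'\in M$. Write $w'=wy$. No hyperplane of $L$ separates $xwA$ from $xw'A$. A hyperplane which does separate them is therefore given by some $a\in\Psi$ that is negative on $xwA$. Since $1\preceq xw$, the function $a$ is also negative on $A$. Thus $\ell(xw')=\ell(xw)+\ell(y)$, and in the same way $\ell(w')=\ell(w)+\ell(y)$. It follows that $\phi_x=T_{xw}T_w^{-1}$ does not depend on $w$.

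For $\omega\in\Omega_L$ we have $\omega M=M$. Taking $w$ large, we get
\[
\phi_x\phi_\omega=T_{x\omega w}T_{\omega w}^{-1}\,T_{\omega w}T_w^{-1}=\phi_{x\omega}.
\]

Now let $J\subseteq S_L$ be finitary. The facet of $A_L$ of type $J$ is nonempty and stable under translation along $z$. So it contains points which lie on no hyperplane from $\Psi$ and are arbitrarily far in the direction $z$. Let $wA\subseteq A_L$ be the alcove with such a point in its closure. It coincides with $A_L$ near that point, so there is an injection $u\colon J\to S_G$ with $w\alpha_{u(t)}=\alpha_t$ for $t\in J$.

Let $t\in J$, put $s=u(t)$, and suppose $\ell_L(xt)>\ell_L(x)$. We may assume $1\preceq w$ and $1\preceq xw$. Only a hyperplane of $L$ separates $xwA$ from $xtwA=xwsA$, so $1\preceq xtw$. Since $xw\alpha_s=x\alpha_t$ is positive, we obtain
\[
\phi_{xt}=T_{xw}T_sT_w^{-1},\qquad\text{and for }x=1,\qquad\phi_t=T_wT_sT_w^{-1}.
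\]
Hence $\phi_{xt}=\phi_x\phi_t$. This shows that $T_x^L\mapsto\phi_x$ is a homomorphism and that $(T_w,u)$ is a chart for $J$. Also $\overline{\phi_x}=x$, so $\mathrm{id}_V$ is equivariant.

Finally, if $x$ is a finite simple reflection of $L$, or a translation which is dominant for $G$, we can take $w=1$ and get $\phi_x=T_x$.
\end{proof}

\section{Hecke categories}\label{sec:hecke}

\subsection{Definition}
Fix a datum and let $R=\mathrm{Sym}(V)$, with $V$ in degree $2$. Elias and Williamson \cite[\S5]{EW} define a graded monoidal category generated by objects $B_s$, for $s\in S$, and the following morphisms:
\begin{itemize}
\item polynomials $f\in R$, as endomorphisms of the unit $\one$;
\item dots $\epsilon_s\colon B_s\to\one$ and $\eta_s\colon\one\to B_s$, of degree $1$;
\item trivalent vertices $B_sB_s\to B_s$ and $B_s\to B_sB_s$, of degree $-1$;
\item for $m_{st}<\infty$, a $2m_{st}$-valent vertex $B_sB_tB_s\cdots\to B_tB_sB_t\cdots$, of degree $0$.
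\end{itemize}
The one-colour relations make $B_s$ a Frobenius algebra with $\epsilon_s\eta_s=\alpha_s$, and move polynomials across $B_s$ by means of $\alpha_s^\vee$. Among the two-colour relations, the Jones--Wenzl relation expresses a $2m_{st}$-valent vertex with a dot attached in terms of one-colour generators. There are three-colour relations for the finitary subsets of size three, and no further relations.

The \emph{Hecke category} $\cH$ is obtained by adding grading shifts $(m)$, direct sums and direct summands, and keeping the morphisms of degree zero. For $J\subseteq S$, let $\cH_J$ be the Hecke category of $(W_J,J,V)$. The group $\Omega$ acts on $\cH$ by relabelling. The \emph{extended Hecke category} is the crossed product $\hH=\bigoplus_{\omega\in\Omega}\cH\,\omega$.

A \emph{stable monoidal category} will mean an algebra in the presentably symmetric monoidal $\infty$-category of small idempotent complete stable $\infty$-categories. Its homotopy category is denoted by $h\cD$, and $\Hom$ always refers to $h\cD$. Modules, colimits and relative tensor products are those of \cite{HA}.

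We regard $\cC=K^b(\cH)$, $\cC_J=K^b(\cH_J)$ and $\hC=K^b(\hH)$ as stable monoidal categories. For an additive monoidal $\infty$-category $\cE$, let $\Map(\cH,\cE)$ be the space of additive monoidal functors. By \cite[Theorem 7.4.9]{BCKW} and \cite[\S3]{LMRSW}, the space of exact monoidal functors $K^b(\cH)\to\cD$ is $\Map(\cH,\cD)$, and likewise for $\cH_J$ and $\hH$. The difficulty in this paper is the difference between $\Map(\cH,\cD)$ and the groupoid $\Map(\cH,h\cD)$.

\subsection{Some known properties}
Define the complexes
\[
\Delta_s=\bigl(\underline{B_s}\xrightarrow{\epsilon_s}\one(1)\bigr),\qquad
\nabla_s=\bigl(\one(-1)\xrightarrow{\eta_s}\underline{B_s}\bigr),
\]
where the underlined term is in homological degree zero. We use the following results.

\begin{enumerate}
\item[(H1)] The graded morphism spaces between products of the $B_s$ are free over $R$, with graded ranks given by Soergel's formula, and $\cH_J\to\cH$ is fully faithful \cite[\S6]{EW}. In particular, $\End(\one)=\End(B_s)=\Bbbk$ and $\Hom(\one(1),B_s)=0$. Each dot and each vertex spans the space of morphisms with its source, target and degree.
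\item[(H2)] There is a monoidal functor $U$ from $\hH$ to graded $R$-bimodules, with $U(B_s)=R\otimes_{R^s}R(1)$ and $U(\omega)=R_\omega$. Here $R_x$ is $R$ with the right action twisted by $x$. It sends $\epsilon_s$ to multiplication, and each $2m_{st}$-valent vertex to a map preserving $1\otimes\dots\otimes1$ \cite{EW,Abe1,Abe2}.
\item[(H3)] In $h\cC$, the complexes $\Delta_s$ and $\nabla_s$ are mutually inverse and satisfy the braid relations \cite{Rou}, \cite[\S6]{ARV}. So reduced expressions define objects $\Delta_x$ and $\nabla_x\cong\Delta_{x^{-1}}^{-1}$, for $x\in\hW$.
\item[(H4)] If $x\neq y$, then $\Hom(\Delta_x,\nabla_y(m)[m'])=0$ for all $m,m'$ \cite{LW}, \cite[\S6]{ARV}.
\end{enumerate}
The Grothendieck ring of $\hC$ contains the Hecke algebra, with $[\Delta_x]=T_x$ and $[\one(1)]=v$.

Let $\cP$ be the poset of finitary subsets of $S$.

\begin{lem}\label{lem:pres}
For an ordinary idempotent complete additive monoidal category $\cE$, restriction gives an equivalence of groupoids $\Map(\cH,\cE)\to\lim_{J\in\cP}\Map(\cH_J,\cE)$.
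\end{lem}

\begin{proof}
Take a family of functors with compatible isomorphisms between their restrictions. Using the isomorphisms for $\emptyset$ and the singletons, we may assume that the functors agree on $\one(1)$ and on each $B_s$. All the isomorphisms then become identities, because a monoidal transformation is determined on generating objects. Each generating morphism and each relation involves a finitary set of colours. So the family comes from a functor on $\cH$. The same observations show that an isomorphism of families comes from a unique isomorphism of functors.
\end{proof}

The next lemma is Rouquier's \cite{Rou}. We recall the argument in our setting.

\begin{lem}\label{lem:rouq}
There is a monoidal functor $b\mapsto F_b$ from the group $\Br$ to $h\hC$, with $F_{T_x}\cong\Delta_x$. The autoequivalence $\Ad(F_b)=F_b(-)F_b^{-1}$ acts on polynomials by $\bar b$.
\end{lem}

\begin{proof}
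By (H3), the object $F_b$ is well defined up to isomorphism. The functor $U$ induces a monoidal functor to the derived category of graded bimodules, where $U(\Delta_s)\cong R_s(-1)$. Choose isomorphisms between $U(F_b)$ and a grading shift of $R_{\bar b}$. The isomorphisms $F_aF_b\to F_{ab}$ form a $\Bbbk^\times$-torsor, and so do those between their images. Take the one that corresponds to the standard isomorphism $R_{\bar a}\otimes_RR_{\bar b}\to R_{\overline{ab}}$. These choices are associative. The action on polynomials can also be read off after applying $U$.
\end{proof}

For $I\subseteq W$, let $\cC[I]$ be the thick subcategory of $\cC$ generated by the $\Delta_x(m)$ with $x\in I$. By an \emph{ideal} we mean a lower set for the Bruhat order. If $I$ is an ideal, so is $IW_J$, because passing to minimal coset representatives preserves the order.

\begin{lem}\label{lem:strata}
\begin{enumerate}
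\item If $IW_J=I$, then $\cC[I]$ is a right $\cC_J$-submodule of $\cC$. In particular, $\cC[W_J]=\cC_J$ and $\cC[W]=\cC$.
\item For $x\in W$, there is a morphism $\Delta_x\to\nabla_x$ whose fibre lies in $\cC[\{y<x\}]$.
\item If $I$ is an ideal, then $\cC[I]$ is also generated by the $\nabla_x(m)$ with $x\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
The composite $\Delta_s\to B_s\to\nabla_s$ has its fibre in $\cC_\emptyset$. If $xs>x$, then $\Delta_x\Delta_s\cong\Delta_{xs}$. If $xs<x$, then $\Delta_x\nabla_s\cong\Delta_{xs}$, so $\Delta_x\Delta_s$ lies in $\cC[\{x,xs\}]$. Since $B_s$ is an extension of $\one(1)$ by $\Delta_s$, this proves (1).

For (2), write $x=x's$ with $x'<x$, and consider $\Delta_{x'}\Delta_s\to\Delta_{x'}\nabla_s\to\nabla_{x'}\nabla_s$. The fibre of the first map lies in $\cC[\{x'\}]$. By induction and (1), the fibre of the second lies in $\cC[\{y<x'\}W_{\{s\}}]$. Both are contained in $\cC[\{y<x\}]$. Part (3) follows from (2) by induction.
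\end{proof}

\section{The two functors}\label{sec:main}

\subsection{Two general theorems}

\begin{defn}
Let $\cD$ be a stable monoidal category. A functor $\Phi$ from $\cH_J$ to $\cD$ or $h\cD$ is \emph{discrete} if
\[
\Hom(\Phi(X),\Phi(X')[m])=0\qquad\text{for all }X,X'\in\cH_J\text{ and }m<0.
\]
A functor on $\cH$, $\hH$ or $\hC$ is \emph{locally discrete} if its restriction to $\cH_J$ is discrete for every finitary $J$.
\end{defn}

The following theorem will be proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:ext}
Restriction is an equivalence from the space of locally discrete exact monoidal functors $\hC\to\cD$ to the groupoid of locally discrete additive monoidal functors $\hH\to h\cD$. In particular, every functor of the second kind extends to a monoidal triangulated functor $h\hC\to h\cD$.
\end{thm}

Let $(\phi,\pi)$ be as in Definition~\ref{def:chart}, and let $(b,u)$ be a chart for a finitary set $J$. By \eqref{eq:coroot}, there is a monoidal functor $\iota_{b,u}\colon\cH'_J\to\cH$ which relabels the strands by $u$ and acts on polynomials by $\bar b^{-1}\pi$. Put
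\[
\Phi_{b,u}=\Ad(F_b)\circ\iota_{b,u}\colon\ \cH'_J\longrightarrow h\hC.
\]
This functor acts on polynomials by $\pi$. It is discrete, since it is conjugate to a functor with values in homological degree zero. In Section~\ref{sec:braid} we deduce the next result from Theorem~\ref{thm:ext}.

\begin{thm}\label{thm:local}
Let $(\phi,\pi)$ be locally standard. There is an exact monoidal functor $\Phi\colon\hC'\to\hC$, commuting with grading shifts, such that $\Phi(F_g)\cong F_{\phi(g)}$ for all $g\in\Br'$. For every chart $(b,u)$ of a finitary set $J$, its restriction $\cH'_J\to h\hC$ is isomorphic to $\Phi_{b,u}$.
\end{thm}

In particular, $\Phi$ decategorifies to the homomorphism of Hecke algebras induced by $\phi$.

\subsection{The flattening functor}
Let $\cH_n$ be the Hecke category of the finite datum. The complexes $F_{\theta_\lambda}$ are called \emph{Wakimoto objects}.

\begin{thm}\label{thm:flat}
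For every $n\geq2$ there is an exact monoidal functor
\[
\Fl\colon K^b(\hH_{\GL_n})\longrightarrow K^b(\cH_n)
\]
with $\Fl(F_g)\cong F_{\flat(g)}$ for all $g$. It takes Wakimoto objects to the Rouquier complexes of Laurent monomials in the Jucys--Murphy braids. For the realization with $\delta=0$, it restricts to the identity on $K^b(\cH_n)$, and it takes objects of the Drinfeld centre to objects of the Drinfeld centre.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:local} to Lemma~\ref{lem:flat}. Suppose $\delta=0$. The chart $(1,\mathrm{id})$ for $J=\{1,\dots,n-1\}$ shows that $\Fl$ restricts to the inclusion on $\cH_n$. By Theorem~\ref{thm:ext} for the finite datum, it restricts to the identity on $K^b(\cH_n)$. A half-braiding of an object $Z$, restricted to $K^b(\cH_n)$, is therefore sent to a half-braiding of $\Fl(Z)$.
\end{proof}

Thus a central complex with a Wakimoto filtration flattens to a central complex filtered by Jucys--Murphy complexes.

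\subsection{The parabolic induction functor}

\begin{thm}\label{thm:ind}
Let $L$ be a standard Levi subdatum of $G$. There is an exact monoidal functor
\[
\Ind_L^G\colon K^b(\hH_L)\longrightarrow K^b(\hH_G)
\]
which categorifies Bernstein's embedding. It takes $F_{\theta_\lambda}$ to $F_{\theta_\lambda}$ and restricts to the inclusion on the finite Hecke category of $L$. Its restriction to the non-extended part $K^b(\cH_L)$ is fully faithful.
\end{thm}

\begin{proof}
Everything except full faithfulness follows from Theorem~\ref{thm:local} and Proposition~\ref{prop:bern}. Write $\Phi=\Ind_L^G$. Let $x\in W_L$ and let $w$ be as in \eqref{eq:bern}.

For a point $p$ of an alcove $w'A$ with $1\preceq w'$, the number of hyperplanes from $\Psi$ separating $p$ from $A$ is
\[
\sum_{\alpha\in\Sigma^+\setminus\Sigma_L}\lfloor\alpha(p)\rfloor .
\]
This sum is invariant under $W_L$. Indeed, the finite Weyl group of $L$ permutes $\Sigma^+\setminus\Sigma_L$, so the sum of these roots vanishes on the coroots of $L$. Hence $\ell(xw)=\ell_L(x)+\ell(w)$.

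By Lemma~\ref{lem:strata}(3), $\Delta_w$ lies in the thick subcategory generated by shifts of the $\nabla_y$ with $\ell(y)\leq\ell(w)$. For $x\neq1$, (H4) now gives
\[
\Hom(\Phi(\Delta_x),\one(m)[m'])\cong\Hom(\Delta_{xw},\Delta_w(m)[m'])=0,
\]
and $\Hom(\Delta_x,\one(m)[m'])$ vanishes in $K^b(\cH_L)$ too. For $x=1$, the functor $\Phi$ is the identity on $R$. So $\Phi$ is bijective on $\Hom(X,\one(m)[m'])$ for every $X\in K^b(\cH_L)$. Since $\Hom(X,\Delta_y)=\Hom(X\Delta_y^{-1},\one)$ and the shifts of the $\Delta_y$ generate, $\Phi$ is fully faithful on $K^b(\cH_L)$.
\end{proof}

Because both functors are defined on complexes, they can be composed. The functor $\Fl\circ\Ind_L^{\GL_n}$ makes $K^b(\cH_n)$ a module over the affine Hecke category of each standard Levi subgroup $L$, with Wakimoto objects acting by Jucys--Murphy complexes.

\subsection{Extending the known functors}

\begin{cor}\label{cor:mmv}
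Suppose that every finitary subset of $S$ is moved by some element of $\Omega$ into a fixed subset $S_0$. Then every additive monoidal functor $\hH\to h\cD$ which is discrete on $\cH_{S_0}$ extends to an exact monoidal functor $\hC\to\cD$, uniquely up to a contractible choice.
\end{cor}

\begin{proof}
On each finitary $\cH_J$, the functor is conjugate, by the image of an element of $\Omega$, to its restriction to a subcategory of $\cH_{S_0}$. So it is locally discrete, and Theorem~\ref{thm:ext} applies.
\end{proof}

The hypothesis holds for products of general linear groups, with $S_0$ the set of finite simple reflections. The evaluation functors of \cite{MMV1}, with any of their shifts, and the induction functors of \cite{MMV2} take the finite Hecke category to homological degree zero. So they all extend to complexes.

\section{Conjugation by Rouquier complexes}\label{sec:braid}

Throughout this section, $(\phi,\pi)$ is locally standard. All functors commute with the grading shift, and so do all natural transformations.

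\subsection{Comparing two charts}
The point of the next lemma is that $B_s$ and its structure maps can be recovered from $\Delta_s$. An equality of braids therefore suffices to identify two functors.

\begin{lem}\label{lem:charts}
If $(b,u)$ and $(b',u')$ are charts for a finitary set $J$, there is exactly one monoidal isomorphism $\Phi_{b',u'}\to\Phi_{b,u}$.
\end{lem}

\begin{proof}
Put $g=b^{-1}b'$. We have to compare $\Theta=\Ad(F_g)\circ\iota_{b',u'}$ with $\iota=\iota_{b,u}$. They agree on polynomials, by Lemma~\ref{lem:rouq}.

For $s\in S$, consider the triangle
\[
\Delta_s\longrightarrow B_s\xrightarrow{\ \epsilon_s\ }\one(1)\xrightarrow{\ \kappa_s\ }\Delta_s[1].
\]
We have $\Hom(\one(1),B_s)=0$ by (H1), and $\Hom(\one(1),B_s[1])=0$. Hence $\Hom(\one(1),\Delta_s[1])$ is free of rank one, with generator $\kappa_s$.

Let $t\in J$, and put $s=u(t)$ and $s'=u'(t)$. Then $gT_{s'}g^{-1}=T_s$, so $\Ad(F_g)(\Delta_{s'})\cong\Delta_s$. The triangulated autoequivalence $\Ad(F_g)$ fixes $\one(1)$ and takes generators to generators. After multiplying by a unit, we may assume that the isomorphism takes the image of $\kappa_{s'}$ to $\kappa_s$. Completing it to an isomorphism of triangles gives
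\[
\gamma_t\colon\Theta(B_t)\xrightarrow{\ \sim\ }B_s\qquad\text{with}\qquad\epsilon_s\gamma_t=\Theta(\epsilon_t).
\]
Since $\End(B_s)=\Bbbk$ and morphism spaces are torsion-free, $\gamma_t$ is the only map with this property. This proves uniqueness.

For existence, use the $\gamma_t$ to identify $\Theta$ and $\iota$ on objects. We must show that they agree on generating morphisms. They do so on polynomials and on the $\epsilon_t$. For any other generator $f$, (H1) gives $\Theta(f)=a_f\,\iota(f)$ with $a_f\in\Bbbk$.

The relation $\epsilon_t\eta_t=\alpha_t$ forces $a_f=1$ for $f=\eta_t$. The unit and counit relations then force $a_f=1$ for the trivalent vertices. Finally, let $f$ be a $2m$-valent vertex and let $f'$ be its composite with a dot $\epsilon$ on each of the $m$ outgoing strands. By the Jones--Wenzl relation, $f'$ can be written in terms of one-colour generators, so $\Theta(f')=\iota(f')$. On the other hand, $\Theta(f')=a_f\,\iota(f')$. By (H2), the map $U\iota(f')$ takes $1\otimes\dots\otimes1$ to $1$. So $a_f=1$.
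\end{proof}

\subsection{Gluing the charts}

\begin{prop}\label{prop:glue}
There is an additive monoidal functor $\Phi_0\colon\hH'\to h\hC$ whose restriction to each finitary $\cH_J'$ is isomorphic to $\Phi_{b,u}$ for any chart $(b,u)$, and such that $\Phi_0(\omega)=F_{\phi(T_\omega)}$ for $\omega\in\Omega'$.
\end{prop}

\begin{proof}
Choose a chart for every finitary $J$. It restricts to a chart for each subset of $J$. Lemma~\ref{lem:charts} gives isomorphisms between the restrictions of the corresponding functors, and they are compatible because they are unique. Lemma~\ref{lem:pres} now yields $\Phi_0$ on $\cH'$.

For $\omega\in\Omega'$ put $g_\omega=F_{\phi(T_\omega)}$. By Lemma~\ref{lem:rouq}, $\omega\mapsto g_\omega$ is a monoidal functor. Let $(b,u)$ be a chart for $\omega J$ and let $(b',u')$ be a chart for $J$. Then $(b,u\circ\omega)$ and $(\phi(T_\omega)b',u')$ are both charts for $J$ with respect to the pair $(\phi\circ\Ad(T_\omega),\pi\circ\omega)$. Their functors are the restrictions to $\cH'_J$ of $\Phi_0\circ\omega$ and of $\Ad(g_\omega)\circ\Phi_0$, respectively. By Lemmas~\ref{lem:charts} and~\ref{lem:pres}, there is a unique monoidal isomorphism
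\[
\Phi_0\circ\omega\cong\Ad(g_\omega)\circ\Phi_0 .
\]
Uniqueness makes these isomorphisms compatible with multiplication in $\Omega'$. Hence $X\omega\mapsto\Phi_0(X)g_\omega$ is a monoidal functor on $\hH'$.
\end{proof}

The functor $\Phi_0$ is locally discrete, so Theorem~\ref{thm:ext} extends it to an exact monoidal functor $\Phi$. For a chart $(b,u)$ of $\{t\}$, the object $\Phi(\Delta_t)$ is the fibre of $\Phi_0(\epsilon_t)$, which is $\Ad(F_b)(\Delta_{u(t)})\cong F_{\phi(T_t)}$. The $T_t$ and the $T_\omega$ generate $\Br'$, so $\Phi(F_g)\cong F_{\phi(g)}$ for all $g$. Thus Theorem~\ref{thm:ext} implies Theorem~\ref{thm:local}, and it remains to prove the former.

\section{The proof of Theorem~\ref{thm:ext}}\label{sec:proof}

\subsection{Attaching a cell}
Let $\cB$ be a stable monoidal category. Write $\cB^{[1]}$ for the right $\cB$-module of arrows in $\cB$, and embed $\cB$ in it by $b\mapsto(0\to b)$. Up to equivalence, $\cB^{[1]}$ is the tensor product of $\cB$ with the category of arrows of finite spectra. So $\cB^{[1]}\otimes_\cB\cA\simeq\cA^{[1]}$ for any left $\cB$-module $\cA$.

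Let $\cY$ be a right $\cB$-module and let $c\to d\to n$ be a fibre sequence in $\cY$. It defines a module functor
\[
\cB^{[1]}\to\cY,\qquad(b_0\to b_1)\longmapsto cb_1\sqcup_{cb_0}db_0 .
\]
This functor takes $(0\to b)$ to $cb$, the identity arrow of $b$ to $db$, and $(b\to0)$ to $nb$.

\begin{lem}\label{lem:cell}
Let $\cY'\subseteq\cY$ be a thick submodule containing $c$. Suppose that
\begin{enumerate}
\item $\Hom(db,y)=0=\Hom(y,nb)$ for all $b\in\cB$ and $y\in\cY'$;
\item the functor $b\mapsto db$ is fully faithful;
\item $\cY'$ and $d\cB$ generate $\cY$ as a thick subcategory.\end{enumerate}
Then the following square is a pushout of right $\cB$-modules:
\[
\begin{tikzcd}
\cB\ar[r,"b\mapsto cb"]\ar[d]&\cY'\ar[d]\\
\cB^{[1]}\ar[r]&\cY .
\end{tikzcd}
\]
\end{lem}

\begin{proof}
Colimits of modules are computed on the underlying categories. Let $\cZ$ be the pushout, and let $j\colon\cY'\to\cZ$ be the canonical functor. We also write $cb\to db\to nb$ for the corresponding objects of $\cZ$.

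The embedding $\cB\to\cB^{[1]}$ has a left adjoint, which takes an arrow to its cofibre. The unit of this adjunction is an equivalence on $\cB$. So the left adjoint glues with the identity of $\cY'$ to a functor $p\colon\cZ\to\cY'$ with $pj\simeq\mathrm{id}$. Applying the universal property to functors into arrows of $\cZ$, we glue the unit with the identity transformation on $\cY'$. This gives $\upsilon\colon\mathrm{id}\to jp$. Both $\upsilon j$ and $p\upsilon$ are equivalences, as one checks on $\cY'$ and on $\cB^{[1]}$. Hence $p$ is left adjoint to $j$, and $j$ is fully faithful. Moreover, $p(db)=0$.

In the same way, the right adjoint $(b_0\to b_1)\mapsto b_1$ induces a right adjoint of $j$ which kills $nb$. Thus (1) holds in $\cZ$ as well.

Cofibres are preserved by pushout, so $\cZ/\cY'\simeq\cB^{[1]}/\cB\simeq\cB$. Since $db$ is left orthogonal to $\cY'$, morphisms out of it can be computed in this quotient. In $\cZ$ we therefore have, for $y\in\cY'$ and $b,b'\in\cB$,
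\[
\Hom(db,y)=0,\qquad\Hom(y,db)=\Hom_{\cY'}(y,cb),\qquad\Hom(db,db')=\Hom_\cB(b,b').
\]
By (1) and (2), the same formulas hold in $\cY$. So $\cZ\to\cY$ is fully faithful on a set of generators. By (3) it is an equivalence.
\end{proof}

\subsection{Auxiliary result}
We now prove the analogue for $\cC$ of the theorem of Tao and Travkin \cite{TT}.

\begin{prop}\label{prop:colim}
The functor $\colim_{J\in\cP}\cC_J\to\cC$, with the colimit taken in stable monoidal categories, is an equivalence.
\end{prop}

\begin{proof}
Call the colimit $\cA$. The poset $\cP$ has an initial element, so it is weakly contractible. The functor taking an algebra to its category of modules preserves weakly contractible colimits \cite[Theorem 4.8.5.11 and Corollary 4.8.5.13]{HA}. Thus restriction identifies $\cA$-modules with compatible families of $\cC_J$-modules. Comparing maps into an arbitrary $\cA$-module gives $\colim_J\cA\otimes_{\cC_J}\cA\simeq\cA$. Tensoring with $\cC$ over $\cA$, we obtain
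\begin{equation}\label{eq:bar}
\colim_{J\in\cP}\ \cC\otimes_{\cC_J}\cA\simeq\cC .
\end{equation}

For a nonempty ideal $I\subseteq W$, Lemma~\ref{lem:strata}(1) allows us to define
\[
\cX_J(I)=\cC[IW_J]\otimes_{\cC_J}\cA,\qquad\cX(I)=\colim_{J\in\cP}\cX_J(I).
\]
These are right $\cA$-modules, functorial in $I$ and $J$. We have $\cX_J(\{1\})\simeq\cA$ for every $J$, so $\cX(\{1\})\simeq\cA$. By \eqref{eq:bar}, $\cX(W)\simeq\cC$. The map $\cX(\{1\})\to\cX(W)$ is $\cA$-linear and takes $\one$ to $\one$, so it is the functor in the statement.

List the elements of $W$ in order of non-decreasing length. This exhausts $W$ by finite ideals, and $\cX$ commutes with the union. It therefore suffices to show that $\cX(I')\to\cX(I)$ is an equivalence when $I'$ and $I=I'\sqcup\{x\}$ are nonempty ideals. Let
\[
D=\{s\in S\mid xs<x\}.
\]
This set is finitary, and it is nonempty because $x\neq1$. We claim that, for every $J\in\cP$, the square
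\begin{equation}\label{eq:square}
\begin{tikzcd}
\cX_{J\cap D}(I')\ar[r]\ar[d]&\cX_J(I')\ar[d]\\
\cX_{J\cap D}(I)\ar[r]&\cX_J(I)
\end{tikzcd}
\end{equation}
is a pushout.

Suppose first that there is an $s\in J\cap D$. Then $xs\in I'$, so $IW_J=I'W_J$ and $IW_{J\cap D}=I'W_{J\cap D}$. Both vertical maps are equivalences, and the claim holds.

Suppose now that $J\cap D=\emptyset$. Then $x$ is the minimal element of $xW_J$, so $IW_J$ is the disjoint union of $I'W_J$ and $xW_J$. By Lemma~\ref{lem:strata}(2), there is a fibre sequence $c\to\Delta_x\to\nabla_x$ with $c\in\cC[I']$. We apply Lemma~\ref{lem:cell} to it, with
\[
\cB=\cC_J,\qquad\cY'=\cC[I'W_J],\qquad\cY=\cC[IW_J].
\]
The categories $\Delta_x\cC_J$ and $\nabla_x\cC_J$ are generated by the shifts of the $\Delta_{xy}$ and of the $\nabla_{xy}$, respectively, for $y\in W_J$. By Lemma~\ref{lem:strata}(3), $\cY'$ is generated by the shifts of the $\Delta_z$, and also by those of the $\nabla_z$, for $z\in I'W_J$. So condition (1) follows from (H4), and condition (3) is clear. Condition (2) holds because $\Delta_x$ is invertible and $\cC_J\to\cC$ is fully faithful.

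Tensoring the resulting pushout with $\cA$ over $\cC_J$, we get
\[
\cX_J(I)\simeq\cX_J(I')\sqcup_{\cA}\cA^{[1]} .
\]
The same holds with $\emptyset$ in place of $J$. The two squares are compatible, since both are defined by the arrow $c\to\Delta_x$. The pasting law for pushouts now proves the claim.

Finally, take the colimit of \eqref{eq:square} over $J\in\cP$. The map $J\mapsto J\cap D$, from $\cP$ to the poset of subsets of $D$, is right adjoint to the inclusion, and hence cofinal. The latter poset has the terminal element $D$. We obtain a pushout
\[
\begin{tikzcd}
\cX_D(I')\ar[r]\ar[d]&\cX(I')\ar[d]\\
\cX_D(I)\ar[r]&\cX(I).
\end{tikzcd}
\]
Its left vertical map is an equivalence, because $D\neq\emptyset$. Therefore so is its right vertical map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
We indicate discrete and locally discrete functors by the superscripts d and ld. These conditions select unions of components. We have to show that $\Map^{\rm ld}(\hH,\cD)\to\Map^{\rm ld}(\hH,h\cD)$ is an equivalence.

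First let $J$ be finitary. The essential image of a discrete monoidal functor on $\cH_J$ spans a full monoidal subcategory $\cE\subseteq\cD$. Its mapping spaces are discrete, since their $m$-th homotopy groups are the groups $\Hom(X,X'[-m])$. So $\cE\to h\cE$ is an equivalence. Both $\Map^{\rm d}(\cH_J,\cD)$ and $\Map^{\rm d}(\cH_J,h\cD)$ are the disjoint union, over such $\cE$, of the spaces of essentially surjective additive monoidal functors $\cH_J\to\cE$. Hence they are equivalent.

Next consider the commutative square
\[
\begin{tikzcd}
\Map^{\rm ld}(\cH,\cD)\ar[r]\ar[d]&\lim_{J\in\cP}\Map^{\rm d}(\cH_J,\cD)\ar[d]\\
\Map^{\rm ld}(\cH,h\cD)\ar[r]&\lim_{J\in\cP}\Map^{\rm d}(\cH_J,h\cD).
\end{tikzcd}
\]
The top map is an equivalence by Proposition~\ref{prop:colim}, the bottom map by Lemma~\ref{lem:pres}, and the right map by the previous paragraph. So the left map is an equivalence. This proves the theorem when $\Omega$ is trivial.

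For general $\Omega$ we use the universal property of a crossed product. Let $\cE$ be $\cD$ or $h\cD$, and let $\cE^\times$ be its monoidal $\infty$-groupoid of invertible objects. Restriction maps $\Map(\hH,\cE)$ to the space of monoidal functors $g\colon\Omega\to\cE^\times$. The fibre over $g$ is the space of homotopy fixed points of $\Omega$ on $\Map(\cH,\cE)$, for the action
\[
\omega\cdot\Phi=\Ad(g_\omega)\circ\Phi\circ\omega^{-1}.
\]
Indeed, by the Barr--Beck theorem \cite[\S4.7.3]{HA}, $\hH$-modules are the same as $\Omega$-equivariant $\cH$-modules. One applies this to actions on the free right $\cE$-module of rank one, which are the same as monoidal functors to $\cE$.

If there is no locally discrete functor, there is nothing to prove. Otherwise, the case $J=\emptyset$ shows that $\Hom(\one,\one[m])=0$ in $\cD$ for $m<0$. Then $\cD^\times\to(h\cD)^\times$ is an equivalence, so the two base spaces agree. The action of $\Omega$ preserves local discreteness. The equivalence $\Map^{\rm ld}(\cH,\cD)\to\Map^{\rm ld}(\cH,h\cD)$ is $\Omega$-equivariant, so it induces an equivalence on homotopy fixed points. Thus the fibres agree too, and the proof is complete. \qed

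\begin{rem}
This section uses only the shape of the presentation of $\cH$ and the properties (H1), (H3) and (H4). So Theorem~\ref{thm:ext} and Proposition~\ref{prop:colim} hold for any Coxeter system of finite rank and any realization with these properties, such as those in \cite{ARV}.
\end{rem}

\appendix

\section{A remark on negative extensions}\label{app}

By Theorem~\ref{thm:ind}, parabolic induction is discrete on the whole of $\cH_L$. We show here that flattening is different, so that the local form of Theorem~\ref{thm:ext} is really needed.

\begin{prop}
Let $\Bbbk=\mathbb C$ and $n=3$. There are objects $X,X'\in\cH_{\GL_3}$ and an integer $m<0$ such that $\Hom(\Fl(X),\Fl(X')[m])\neq0$.
\end{prop}

\begin{proof}
Write $B_w$ for the indecomposable objects of $\cH_3$, and $w_0$ for the longest element of $\mathfrak S_3$. We have $\Delta_iB_i\cong B_i\Delta_i\cong B_i(-1)$. The chart with $b=c$ therefore gives $\Fl(B_0)\cong\Delta_1B_2\nabla_1$, and
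\[
Z:=\Fl(B_1B_0B_2)\cong B_1B_2\nabla_1B_2(-1).
\]
The complex $B_2\nabla_1B_2$ has the form $B_2\oplus B_2(-2)\to\underline{B_2\oplus B_{w_0}}$. Its component $B_2\to B_2$ is invertible, because $\langle\alpha_2^\vee,\alpha_1\rangle=-1$. Cancelling it gives
\[
Z\cong\bigl(B_1B_2(-3)\longrightarrow\underline{B_1B_{w_0}}\bigr).
\]
So $Z^N$ is concentrated in degrees $-N,\dots,0$. Its term in degree $-N$ has a shift of $B_{s_1s_2}$ as a summand, while all its other terms are sums of shifts of $B_{w_0}$. Hence the minimal complex of $Z^N$ is nonzero in degree $-N$.

Let $B=\bigoplus_wB_w$, and let $E$ be its graded endomorphism algebra. It is free of finite rank over the central subalgebra $R$, acting on the right. The quotient $E/R_+E$ is the basic algebra of the principal block of category $\mathcal O$ for $\mathfrak{sl}_3$ \cite{Soe90,Soe07}, which has finite global dimension. So $E$ has finite graded global dimension.

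Suppose that the proposition fails. Then the graded functor $\Hom(B,-)$ takes the minimal complex of $Z^N$ to a complex of projective $E$-modules which is exact in negative degrees. This is a minimal projective resolution of length $N$, which is impossible for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe1} N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. 157 (2021).

\bibitem{Abe2} N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules}, Nagoya Math. J. 256 (2024).

\bibitem{ARV} P.~Achar, S.~Riche and C.~Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. 72 (2020).

\bibitem{Bez} R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES 123 (2016).

\bibitem{BCKW} U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.

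\bibitem{BK} C.~Bushnell and P.~Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).

\bibitem{El} B.~Elias, \emph{Gaitsgory's central sheaves via the diagrammatic Hecke category}, arXiv:1811.06188.

\bibitem{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016).

\bibitem{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, Adv. Math. 378 (2021).

\bibitem{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. London Math. Soc. 109 (2014).

\bibitem{LMRSW} Y.~L.~Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel and P.~Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Lus} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

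\bibitem{MMacV} M.~Mackaay, J.~Macpherson and P.~Vaz, \emph{Evaluation 2-functors for Kac--Moody 2-categories of type $A_2$}, arXiv:2409.10434.

\bibitem{MMV1} M.~Mackaay, V.~Miemietz and P.~Vaz, \emph{Evaluation birepresentations of affine type $A$ Soergel bimodules}, Adv. Math. 436 (2024).

\bibitem{MMV2} M.~Mackaay, V.~Miemietz and P.~Vaz, \emph{Induction for extended affine type $A$ Soergel bimodules: first steps}, preprint (2025).

\bibitem{Rou} R.~Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593; published as part of \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006).

\bibitem{Soe90} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem{Soe07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).

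\bibitem{TT} J.~Tao and R.~Travkin, \emph{The affine Hecke category is a monoidal colimit}, arXiv:2009.10998.

\bibitem{Tol1} K.~Tolmachov, \emph{Towards a functor between affine and finite Hecke categories in type $A$}, Ph.D. thesis, MIT (2018).

\bibitem{Tol2} K.~Tolmachov, \emph{Linear structure on a finite Hecke category in type $A$}, preprint.

\end{thebibliography}

\end{document}
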